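# A SHORT PROOF OF THE RAY–KNIGHT THEOREM FOR THE BASS–BURDZY FLOW

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Burdzy showed that the total local times of Brownian motion on the solutions of a discontinuous differential equation form a diffusion in the initial value. We give a short proof that uses neither excursion theory nor random time changes. We also reprove their results on the continuity of the local times and the smoothness of the flow.

## 1. Introduction

Fix $\beta_1>\beta_2>0$, let $B_t$ be a Brownian motion with $B_0=0$ and $\mathbb E B_t^2=\sigma^2t$, and let $X^x_t$ solve

$$
\frac{dX^x_t}{dt}=\begin{cases}\beta_1&\text{if }X^x_t<B_t,\\ \beta_2&\text{if }X^x_t>B_t,\end{cases}\qquad t\ge0,\qquad X^x_0=x. \tag{1.1}
$$

Write $L^x_t$ for the local time at $0$ of $Y^x_t=B_t-X^x_t$. This note gives complete proofs of three results of Bass and Burdzy (1999).

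(1) The local time $L^x_t$ is jointly continuous in $x$ and $t$.

(2) The derivative of $x\mapsto X^x_t$ is $\exp(-2(\beta_1-\beta_2)L^x_t/\sigma^2)$. It is Hölder continuous of every order below $1/2$, but not of order $1/2$.

(3) The processes $\{L^x_\infty,x\ge0\}$ and $\{L^{-x}_\infty,x\ge0\}$ are diffusions with explicit coefficients.

The main result is (3), their Ray–Knight theorem. It is Theorem 3.7 in the arXiv version of their paper, whose numbering we use. Items (1) and (2) are their Theorems 3.6 and 3.8 and Remark 3.9.

Bass and Burdzy find the coefficients by excising excursions and making a long series of estimates for Brownian motion reflected in a thin wedge. Hu and Warren (2000) extended the theorem to other drifts and to stopping times. Warren (2005) derived a version with one drift equal to zero from the classical Ray–Knight theorems, by conditioning Brownian motion on its local times. Wang (2026), following Aïdékon, Hu and Shi (2020), uses excursion filtrations and their enlargements to represent the local times by a white noise. These papers contain much that is not proved here. For derivatives of flows with more general discontinuous drifts, see Attanasio (2010) and Aryasova and Pilipenko (2012).

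Our outline is a classical one: read Tanaka's formula as an equation in the space variable. For Brownian local time, see McGill (1981) and Jeulin (1985). For (1.1), the closest earlier work is Hu and Warren (2000), who, as we recall it, follow this outline using an excursion filtration. (We have not rechecked their text, and quote their results from Wang (2026).)

The difficulty in this approach is to show that the stochastic integral in Tanaka's formula is a martingale in $x$. Usually one deletes the time spent above a level, shows that the resulting processes generate a filtration, and proves a representation theorem for that filtration. See Walsh (1978), McGill (1986) and Rogers (1987) for the Brownian case.

We replace this construction by one observation. When $B$ is above $X^x$, we already know what the lower solutions, measured from $B$, and their local times will be when $B$ returns to $X^x$. So nothing is learned about those local times in the meantime. This is Lemma 3.4.

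There are two further savings. The derivative in (2) comes from a pathwise inequality, with no smoothing of the drift. The negative half of (3) comes from the same computation as the positive half, by reversibility.

Section 2 treats continuity and differentiability, Section 3 proves the Ray–Knight theorem, and Section 4 records two questions. Apart from textbook results, the proofs are self-contained.

Throughout, $\mathcal F_t$ is the augmented filtration of $B$, and

$$
\kappa=\beta_1-\beta_2,\qquad v(a)=\frac{\sigma^2}{\kappa}\left(1-e^{-2\kappa a/\sigma^2}\right),\quad a\ge0 .
$$

As in Bass and Burdzy (1999), $L^x$ is one half of the semimartingale local time. Thus for each $x$, almost surely, for all $t$,

$$
L^x_t=\lim_{\varepsilon\downarrow0}\frac{\sigma^2}{2\varepsilon}\int_0^t\mathbf 1_{\{0<Y^x_s\le\varepsilon\}}\,ds \tag{1.2}
$$

(Revuz and Yor (1999), Corollary VI.1.9). Replacing $t$ by $t/\sigma^2$ makes $B$ standard, replaces $\beta_i$ by $\beta_i/\sigma^2$, and leaves $L^x_\infty$ unchanged. We therefore state the theorems for general $\sigma$ and **take $\sigma=1$ in all computations**.

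## 2. Continuity and differentiability of the flow

We read (1.1) in the integrated form

$$
X^x_t=x+\beta_2t+\kappa A^x_t,\qquad A^x_t=\int_0^t\mathbf 1_{\{Y^x_s>0\}}\,ds. \tag{2.1}
$$

An equation $dY=dB+b(Y)\,dt$ with $b$ bounded and Borel has a unique strong solution (Karatzas and Shreve (1991), Proposition 5.5.17). Hence so does (2.1). The process $Y^x$ spends zero time at $0$, so the slope assigned there does not matter.

The slope in (2.1) is a nonincreasing function of position, so the distance between two solutions cannot increase. Consequently, for $x<y$,

$$
t\mapsto X^y_t-X^x_t\ \text{ is nonincreasing, with values in }[0,y-x]. \tag{2.2}
$$

We take the version of $X^x_t$ obtained by continuous extension from rational $x$. It satisfies (1.1) and (2.2) for all initial values at once, and (2.1) almost surely for each $x$.

Since $Y^x_t\le B_t-x-\beta_2t\to-\infty$, the local time $L^x_t$ is constant for large $t$.

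**Theorem 2.1.** *There is a version of $L^x_t$ that is continuous on $\mathbb R\times[0,\infty]$. For every $\gamma<1/2$ it is locally Hölder continuous of order $\gamma$ in $x$, uniformly in $t$.*

We use this version from now on.

**Theorem 2.2.** *Almost surely, for all $t\ge0$ and $x<y$,*

$$
X^y_t-X^x_t=\int_x^y\exp(-2\kappa L^z_t/\sigma^2)\,dz. \tag{2.3}
$$

*In particular, $\frac{d}{dx}X^x_t=\exp(-2\kappa L^x_t/\sigma^2)$ for all $x$ and $t$.*

The proof of Theorem 2.1 is the usual proof of Trotter's theorem. The proof of Theorem 2.2 refines an idea that Bass and Burdzy use for uniqueness in their Theorem 2.3, namely to control the gap between two solutions by the time spent in a strip.

**Proof of Theorem 2.1.** Put $N^x_t=\int_0^t\mathbf 1_{\{Y^x_s>0\}}\,dB_s$ and $x^-=\max(-x,0)$. Tanaka's formula gives

$$
L^x_t=(Y^x_t)^+-x^-+\beta_1A^x_t-N^x_t. \tag{2.4}
$$

For $x<y$ let $A^{x,y}=A^x-A^y$ and $N^{x,y}=N^x-N^y$. By (2.2) and (2.1),

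$$
N^{x,y}_t=\int_0^t\mathbf 1_{\{X^x_s<B_s\le X^y_s\}}\,dB_s,\qquad
\langle N^{x,y}\rangle_t=A^{x,y}_t=\frac{(y-x)-(X^y_t-X^x_t)}{\kappa}\le\frac{y-x}{\kappa}. \tag{2.5}
$$

Hence

$$
\sup_t|L^y_t-L^x_t|\le(2+\beta_1/\kappa)(y-x)+\sup_t|N^{x,y}_t| .
$$

The Burkholder–Davis–Gundy inequality now gives $\mathbb E\sup_t|L^y_t-L^x_t|^p\le c_p(y-x)^{p/2}$ for $p\ge2$ and $y-x\le1$. Apply Kolmogorov's criterion to the $C[0,\infty]$-valued process $x\mapsto L^x$, with $p$ arbitrarily large. $\square$

**Proof of Theorem 2.2.** Fix $x$ and a path for which (1.2) holds, and let $g_n(t)=n(X^{x+1/n}_t-X^x_t)$. By (2.2), $g_n$ is nonincreasing with values in $[0,1]$. By (2.1), for $s<t$,

$$
g_n(s)-g_n(t)=\kappa n\int_s^t\mathbf 1_{\{0<Y^x_r\le g_n(r)/n\}}\,dr .
$$

By Helly's theorem, every subsequence of $(g_n)$ has a further subsequence converging pointwise to some function $g$. In the integral, bound $g_n(r)$ below by $g_n(t)$ and above by $g_n(s)$, and pass to the limit using (1.2). This gives

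$$
2\kappa\,g(t)\,(L^x_t-L^x_s)\le g(s)-g(t)\le2\kappa\,g(s)\,(L^x_t-L^x_s).
$$

So $g$ is continuous, and summing over fine partitions yields $g(t)=1-2\kappa\int_0^tg\,dL^x$. The only solution is $g(t)=e^{-2\kappa L^x_t}$. Thus for each $x$ and $t$,

$$
n\big(X^{x+1/n}_t-X^x_t\big)\to e^{-2\kappa L^x_t}\qquad\text{a.s. and boundedly.}
$$

Integrate in the initial value over a fixed interval $[x,y]$. The right side integrates to the right side of (2.3), and the integrals converge in $L^1(\mathbb P)$. The left side integrates to

$$
n\int_y^{y+1/n}X^z_t\,dz-n\int_x^{x+1/n}X^z_t\,dz,
$$

which tends to $X^y_t-X^x_t$. This proves (2.3) almost surely for fixed $x,y,t$, and both sides are continuous in these variables. $\square$

Combining (2.3) and (2.5), we get, for $x<y$,

$$
A^{x,y}_t=\int_x^yv(L^z_t)\,dz,\qquad 0\le t\le\infty. \tag{2.6}
$$

This occupation formula is Proposition 1.2 of Hu and Warren (2000).

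## 3. Total local time

**Theorem 3.1.** *The random variable $L^0_\infty$ is exponential with mean $\sigma^2/(2\beta_2)$. The processes $\{L^x_\infty,x\ge0\}$ and $\{L^{-x}_\infty,x\ge0\}$ are diffusions, that is, continuous strong Markov processes. Both have infinitesimal variance $v(a)$. Their infinitesimal drifts are, respectively,*

$$
-\frac{\beta_1}{\sigma^2}v(a)=-\frac{\beta_1}{\kappa}\left(1-e^{-2\kappa a/\sigma^2}\right)
\qquad\text{and}\qquad
1-\frac{\beta_1}{\sigma^2}v(a)=-\frac{\beta_2}{\kappa}+\frac{\beta_1}{\kappa}e^{-2\kappa a/\sigma^2}.
$$

**Corollary 3.2.** *Fix $t>0$. Almost surely, $x\mapsto X^x_t$ is an increasing bijection of $\mathbb R$ that is locally $C^{1+\gamma}$ for every $\gamma<1/2$, but not locally $C^{3/2}$.*

**Remark 3.3.** The arXiv version of Bass and Burdzy (1999) prints the variance as $v(a)/\sigma^2$, which agrees with ours when $\sigma=1$. A factor $\sigma^2$ is dropped in their (3.28). It must be restored, because the law of $L_\infty$ depends only on $\beta_1/\sigma^2$ and $\beta_2/\sigma^2$.

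We will use two standard facts about one-dimensional diffusions. Let $\mu$ and $v\ge0$ be bounded Lipschitz functions on $\mathbb R$. (Our $v$ is extended by $0$ to negative arguments.)

**(D1)** Suppose $Z$ is continuous and $Z_x-Z_0-\int_0^x\mu(Z_z)\,dz$ is a martingale with quadratic variation $\int_0^xv(Z_z)\,dz$. Then the law of $Z$ is determined by that of $Z_0$, and $Z$ is the diffusion with drift $\mu$ and variance $v$. This is the Yamada–Watanabe theorem, since $\sqrt v$ is Hölder of order $1/2$. See Karatzas and Shreve (1991), Propositions 5.2.13 and 5.3.20 and Section 5.4.

**(D2)** Suppose also that $v$ is smooth and positive on $(0,\infty)$, and that $\mu=(vm)'/(2m)$ there for a smooth positive probability density $m$. Suppose the scale density $1/(vm)$ is integrable neither at $0$ nor at $\infty$. Then the diffusion started with density $m$ stays in $(0,\infty)$ and is reversible: on any compact interval it has the same law as its time reversal. This is the symmetry of the transition function with respect to the speed measure, which is proportional to $m(a)\,da$. See Itô and McKean (1965), Section 4.11.

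The next lemma is the key step. Let $\mathcal G_x=\sigma(L^z_\infty,\ z\le x)$.

**Lemma 3.4.** *Fix $x$. Let $H$ be predictable, with $\mathbb E\int_0^\infty H_s^2\,ds<\infty$ and $H_s=0$ whenever $Y^x_s\le0$. Then*

$$
\mathbb E\Big[\int_0^\infty H_s\,dB_s\ \Big|\ \mathcal G_x\Big]=0 .
$$

**Proof.** It suffices to show that the integral is orthogonal to $F=f(L^{z_1}_\infty,\dots,L^{z_n}_\infty)$, where $f$ is bounded and Borel and all $z_i\le x$. By Itô's representation theorem, $F=\mathbb EF+\int_0^\infty K_s\,dB_s$ with $K$ predictable and square integrable.

Put $V_t=(Y^{z_i}_t,L^{z_i}_t)_{i\le n}$, and let $T$ be a finite stopping time. The process $X^{z_i}_{T+\cdot}-B_T$ is the solution of (2.1) that starts from $-Y^{z_i}_T$ and is driven by $B_{T+\cdot}-B_T$. Its total local time is $L^{z_i}_\infty-L^{z_i}_T$. Since the driving Brownian motion is independent of $\mathcal F_T$, the conditional expectation $\mathbb E[F\mid\mathcal F_T]$ is a function of $V_T$.

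Now fix $t$ and take $T=\inf\{s\ge t:Y^x_s\le0\}$, which is finite. During $[t,T)$ the path $B$ lies above $X^x$, and hence above every $X^{z_i}$. All these solutions therefore move with the same slope $\beta_1$ and gain no local time, so

$$
L^{z_i}_T=L^{z_i}_t,\qquad Y^{z_i}_T=Y^{z_i}_t-(Y^x_t)^+ .
$$

Thus $V_T$ is $\mathcal F_t$-measurable. It follows that $\mathbb E[F\mid\mathcal F_T]=\mathbb E[F\mid\mathcal F_t]$, that is, $\mathbb E\int_t^TK_s^2\,ds=0$.

As $t$ runs over the nonnegative rationals, the intervals $[t,T)$ cover $\{s:Y^x_s>0\}$. Hence $HK=0$ almost everywhere, and

$$
\mathbb E\Big[F\int_0^\infty H_s\,dB_s\Big]=\mathbb E\int_0^\infty H_sK_s\,ds=0.\qquad\square
$$

The initial law comes from a martingale of the kind used by Azéma and Yor (1979).

**Lemma 3.5.** *For every $x\le0$, $L^x_\infty$ is exponential with mean $\sigma^2/(2\beta_2)$.*

**Proof.** Drop the superscript $x$, and let $U_t=1-\exp(-2\beta_2Y_t^-)$. Then $U_0=0$, $U_t\to1$, and $U$ vanishes on the support of $dL$. Tanaka's formula gives $dY^-=-\mathbf 1_{\{Y\le0\}}(dB-\beta_2\,dt)+dL$, so by Itô's formula $U-2\beta_2L$ is a local martingale. Hence, for $\theta>0$, the process $(2\beta_2+\theta U_t)e^{-\theta L_t}$ is a bounded martingale. Letting $t\to\infty$ gives $\mathbb Ee^{-\theta L_\infty}=2\beta_2/(2\beta_2+\theta)$. $\square$

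**Proof of Theorem 3.1.** Write $Z_x=L^x_\infty$. Let $t\to\infty$ in (2.4), take differences, and use (2.6). For $x<y$ this gives

$$
Z_y-Z_x=\int_x^y\big(\mathbf 1_{\{z<0\}}-\beta_1v(Z_z)\big)\,dz+N^{x,y}_\infty. \tag{3.1}
$$

Let $h_s=\mathbf 1_{\{X^x_s<B_s\le X^y_s\}}$, which vanishes when $Y^x_s\le0$. By (2.5), (2.6) and Itô's formula,

$$
N^{x,y}_\infty=\int_0^\infty h_s\,dB_s,\qquad
(N^{x,y}_\infty)^2-\int_x^yv(Z_z)\,dz=\int_0^\infty2N^{x,y}_sh_s\,dB_s .
$$

Both integrands are square integrable, since $\int_0^\infty h_s\,ds\le(y-x)/\kappa$ and $\sup_s|N^{x,y}_s|\in L^2$. By Lemma 3.4, both integrals have conditional mean zero given $\mathcal G_x$. Therefore, for every $c$,

$$
M_y=Z_y-Z_c-\int_c^y\big(\mathbf 1_{\{z<0\}}-\beta_1v(Z_z)\big)\,dz,\qquad y\ge c, \tag{3.2}
$$

is a continuous $\mathcal G_y$-martingale with quadratic variation $\int_c^yv(Z_z)\,dz$.

Take $c=0$. Then (D1) and Lemma 3.5 give all the assertions about $\{Z_x,x\ge0\}$.

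Take $c<0$. By the same two results, $\{Z_x,c\le x\le0\}$ is the diffusion with variance $v$ and drift $1-\beta_1v$, started with density $m(a)=2\beta_2e^{-2\beta_2a}$. Since $v'/2=1-\kappa v$,

$$
\frac{(vm)'}{2m}=1-\kappa v-\beta_2v=1-\beta_1v .
$$

Also $v(a)\le\min(2a,1/\kappa)$, so $1/(vm)$ is integrable neither at $0$ nor at $\infty$. By (D2), the reversed process $\{Z_{-x},0\le x\le|c|\}$ is the same diffusion. As $c$ is arbitrary, the proof is complete. $\square$

**Proof of Corollary 3.2.** Theorems 2.1 and 2.2 and the bound $|X^x_t-x|\le\beta_1t$ give everything but the last assertion. For that we must show that $x\mapsto L^x_t$ is not locally Hölder of order $1/2$. We complete the argument sketched in Remark 3.9 of Bass and Burdzy (1999). Intervals below are compact and nondegenerate.

First, almost surely there is no interval on which $Z$ is both positive and Hölder of order $1/2$. Indeed, $M$ in (3.2) is a Brownian motion run with the clock $\int_c^yv(Z_z)\,dz$, and this clock is bi-Lipschitz on such an interval. That Brownian motion would then be Hölder of order $1/2$ on an interval, contrary to the law of the iterated logarithm.

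Next fix an interval $J$ and $\varepsilon>0$. Let $E\in\mathcal F_t$ be the event that, on $J$, we have $X^x_t>B_t+\varepsilon$ and $x\mapsto L^x_t$ is positive and Hölder of order $1/2$. The event

$$
E'=\{B_s-B_t<\varepsilon+\beta_2(s-t)\text{ for all }s\ge t\}
$$

has positive probability and is independent of $E$. On $E\cap E'$, no solution started in $J$ meets $B$ after time $t$, so $L^x_t=Z_x$ on $J$. By the previous paragraph, $\mathbb P(E)=0$.

Letting $\varepsilon$ and the endpoints of $J$ range over the rationals, it remains to find $z$ with $L^z_t>0$ and $X^z_t>B_t$. These inequalities then persist near $z$. Almost surely there is $s\in(0,t)$ with $B_s>B_t$. Choose a rational $x$ with $B_t<X^x_s<B_s$. Then $X^x_t>B_t$ and $A^x_t>0$, while $A^y_t=0$ for large $y$. By (2.6), $L^z_t>0$ for some $z>x$, and $X^z_t\ge X^x_t>B_t$. $\square$

## 4. Open problems

This note leaves two questions unanswered.

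(i) Lemma 3.4 works only in the direction of increasing $x$, because $B$ may pass below $X^x$ and never return. Is there an equally short argument in the other direction, which would make (D2) unnecessary?

(ii) The main step in Theorem 2.2 uses only (1.2) and (2.1), whereas Lemma 3.4 needs the Markov property. What is the law of $x\mapsto L^x_\infty$ when $B$ is a fractional Brownian motion of index less than $1/2$?
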